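\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{question*}{Question}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Area}{\operatorname{Area}}
\newcommand{\Per}{\operatorname{Per}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\av}{\operatorname{av}}
\newcommand{\lo}{l_{\mathrm{opt}}}

\title[Longest travelling salesman tours in the plane]
{Longest travelling salesman tours in the plane:
directional orders and the triangular lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{52C10, 52A40, 90C27}
\keywords{travelling salesman problem, triangular lattice, chain partitions,
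Lipschitz functions}

\begin{document}

\begin{abstract}
We study the largest possible length of a shortest tour through $n$ points of a
planar region of unit area. A conjecture attributed to Fejes T\'oth says that it
is asymptotic to $(4/3)^{1/4}\sqrt n=1.0745\ldots\sqrt n$. We prove an upper
bound with the constant $\sqrt{2-2/\pi}=1.1676\ldots$ in place of Karloff's
$1.392$. We prove the conjectured bound for vertex sets of triangulations whose
edge lengths differ by a factor of at most $7/6$. The general conjecture remains
open.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a finite subset of the Euclidean plane. We write $\lo(X)$ for the
length of a shortest closed curve containing $X$. By a \emph{region} we mean a
compact set $K\subset\R^2$ bounded by a simple closed rectifiable curve, and
$\Per(K)$ is the length of this curve. We ask how large $\lo(X)$ can be when $X$
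consists of $n$ points of $K$.

\begin{definition}
The \emph{worst-case travelling salesman constant} of the plane is
$$
\tau:=\lim_{n\to\infty}\ \frac1{\sqrt n}\,
\sup\big\{\lo(X): X\subset[0,1]^2,\ \#X=n\big\}.
$$
\end{definition}

The limit exists by a theorem of Steele and Snyder \cite{SS}. The triangular
lattice with $n$ points per unit area has minimal distance
$(4/3)^{1/4}n^{-1/2}$, and hence $\tau\ge(4/3)^{1/4}=1.0745\ldots$. This
observation is due to Fejes T\'oth \cite{FT}, and the conjecture that equality
holds is usually attributed to him.

Verblunsky \cite{Ve} proved that $\tau\le\sqrt{2.8}$, and Few \cite{Few} proved
that $\tau\le\sqrt2$; see also \cite{SRP}. Few's tour follows a family of
parallel lines and makes a detour to each point. In 1989 Karloff \cite{Ka}
refined this strip method and obtained $\tau<1.392$. To our knowledge this is the
best published bound; see \cite{BCD} for the history. The recent work
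\cite{GG,DC} concerns a different constant, that of \emph{random} points.

Our first result removes about seventy percent of the gap between Karloff's bound
and the conjectured value.

\begin{thmA}[= Thm \ref{thm:general}]
Let $X$ be a set of $n$ points in a region $K$. Then
$$
\lo(X)\le\sqrt{\Big(2-\frac2\pi\Big)\,n\Area(K)}+\frac32\Per(K).
$$
In particular, $\tau\le\sqrt{2-2/\pi}<1.1677$.
\end{thmA}

For the proof we order the points by their projections to a line, and we cover
them in the cheapest way by increasing chains. This is a bipartite matching
problem, as in Fulkerson's proof of Dilworth's theorem \cite{Fu}. Its dual
solution can be extended to a function on $K$ with a downward jump at each point
of $X$. One such function gives back Few's constant (Remark \ref{rem:few}). To go
further we take the functions associated to all directions, and we integrate the
wedge products of their gradients over all \emph{pairs} of directions. Each point
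of $X$ then contributes the square of its average jump. Thus the argument loses
nothing when the jump depends on the direction.

The idea of bounding an area from below by wedge products of differentials of
Lipschitz functions comes from the theory of minimal fillings; see Burago and
Ivanov \cite{BI} and Ivanov \cite{Iv}. Fourier coefficients of such families of
functions are used in that context in \cite{CLZ}. In our case the functions have
jumps, and the quantity that we estimate is carried by these jumps.

We do not prove the conjecture in general. Our second result proves it for all
sets that locally resemble the triangular lattice, with an explicit tolerance.

\begin{thmB}[= Thm \ref{thm:regular}]
Let $X$ be the vertex set of a triangulation of a simple polygon $K$, and let
$n=\#X$. Assume that the longest edge of the triangulation is at most $7/6$ times
as long as the shortest one. Then
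$$
\lo(X)\le\Big(\frac43\Big)^{1/4}\sqrt{n\Area(K)}+\frac32\Per(K).
$$
\end{thmB}

The constant $(4/3)^{1/4}$ is optimal, as equilateral triangulations of large
hexagons show. The theorem implies that no small deformation of the triangular
lattice, periodic or not, gives a larger asymptotic constant.

\subsection{Plan of the paper}

In Section \ref{sec:prelim} we define directional orders and the cost of a
partition into chains. We relate this cost to tours and describe the dual
problem.

Section \ref{sec:general} contains the proof of Theorem A. Its main step is
Proposition \ref{prop:quadratic}. It uses an inequality for functions with values
in the unit disc, Lemma \ref{le:fourier}, which is proved in Appendix
\ref{app:fourier}.

In Section \ref{sec:regular} we prove Theorem B. For each direction we construct
a flow along the edges of the triangulation, and we compute its average over all
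directions exactly. We finish with a remark on the limits of the method.

\section{Preliminaries and basic properties}\label{sec:prelim}

We identify $\R^2$ with $\mathbb C$. We put $e_\theta=e^{i\theta}$, and we write
$u\wedge v=\operatorname{Im}(\bar uv)$ for the determinant of two vectors. Given a
region $K$, let $\rho(z)$ be the distance from $z$ to $\R^2\setminus K$. The
function $\rho$ is $1$-Lipschitz and vanishes outside $K$. On $K$ it is equal to
the distance to $\partial K$.

\begin{definition}
Let $X\subset K$ be finite. A direction $\theta$ is \emph{generic} if the numbers
$\langle p,e_\theta\rangle$, $p\in X$, are distinct. For such $\theta$ we order
$X$ by putting $p<_\theta q$ if $\langle q-p,e_\theta\rangle>0$. The \emph{cost}
of a chain $p_1<_\theta\dots<_\theta p_k$ is
$$
\rho(p_1)+|p_1-p_2|+\dots+|p_{k-1}-p_k|+\rho(p_k).
$$
We denote by $L_\theta(X)$ the minimal total cost of a partition of $X$ into
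chains.
\end{definition}

All but finitely many directions in $[0,\pi)$ are generic.

\begin{lemma}[From chains to a tour]\label{le:tour}
For any generic $\theta$ there is a closed curve of length at most
$L_\theta(X)+\frac32\Per(K)$ which contains both $X$ and $\partial K$.
\end{lemma}

\begin{proof}
The claim is clear if $X$ is empty. Otherwise take an optimal partition, and let
$k$ be the number of its chains. Join the two ends of each chain to nearest points
of $\partial K$. We get $k$ paths of total length $L_\theta(X)$. Their $2k$
endpoints divide $\partial K$ into $2k$ arcs; if some endpoints coincide, we
regard them as distinct vertices joined by arcs of length zero.

Colour the arcs alternately in two colours. Consider the multigraph formed by the
paths, all the arcs, and a second copy of the arcs of the colour with smaller
total length. It is connected and all its degrees are even. Its Euler circuit is
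the required curve.
\end{proof}

\begin{definition}
A pair of functions $a,b:X\to\R$ is \emph{$\theta$-admissible} if $a\le\rho$,
$b\le\rho$ and
$$
a(p)+b(q)\le|p-q|\qquad\text{whenever }p<_\theta q.
$$
The \emph{weight} of this pair is the function $r=\max(a+b,0)$ on $X$.
\end{definition}

Note that $0\le r\le2\diam K$.

\begin{lemma}[Duality]\label{le:dual}
For any generic $\theta$ there is a $\theta$-admissible pair with
$\sum_{p\in X}(a(p)+b(p))=L_\theta(X)$.
\end{lemma}

\begin{proof}
Consider the bipartite graph on two copies of $X$, with an edge from $p$ in the
first copy to $q$ in the second one whenever $p<_\theta q$. Give this edge the
value $\rho(p)+\rho(q)-|p-q|$. Taking pairs of consecutive points of chains, we
identify partitions into chains with matchings in this graph. The cost of a
partition is $2\sum_X\rho$ minus the value of its matching.

By Egerv\'ary's theorem (see \cite[Chapter 17]{Sch}), the maximal value of a
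matching is equal to the minimum of $\sum_X(\alpha+\beta)$ over all functions
$\alpha,\beta\ge0$ such that $\alpha(p)+\beta(q)$ is at least the value of the
edge $(p,q)$, for each edge. For minimizing $\alpha,\beta$ put $a=\rho-\alpha$ and
$b=\rho-\beta$.
\end{proof}

We will also use the following standard identities. If $\psi$ and $\psi'$ are
compactly supported Lipschitz functions on $\R^2$, then
\begin{equation}\label{eq:stokes}
\int_{\R^2}\nabla\psi=0,\qquad\int_{\R^2}\nabla\psi\wedge\nabla\psi'=0.
\end{equation}
For smooth functions this is Stokes' formula. The general case follows by
mollification, under which the gradients converge in $L^2$.

\section{Arbitrary point sets}\label{sec:general}

In this section we fix a region $K$ and a set $X\subset K$ of $n$ points.

\subsection{The potential of an admissible pair}

For a direction $\theta$, a point $p\in X$ and $\varepsilon>0$ consider the band
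$$
S_\theta(p)=\{z:|\langle z-p,e_\theta\rangle|<\varepsilon\}.
$$
If $\theta$ is generic and $\varepsilon$ is small, these $n$ bands have disjoint
closures.

\begin{lemma}[Potentials]\label{le:potential}
Let $\theta$ be generic, and let $(a,b)$ be a $\theta$-admissible pair of weight
$r$. For any sufficiently small $\varepsilon>0$ there exist a Lipschitz function
$\psi$, a measurable vector field $v$ and a measurable function $t\ge0$, all
vanishing outside $K$, such that
\begin{enumerate}
\item $\nabla\psi=v-te_\theta$ and $|v|\le1$ almost everywhere;
\item $t(z)\ge\dfrac{r(p)-2|z-p|}{2\varepsilon}$ for all $p\in X$ and
$z\in S_\theta(p)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Enumerate $X$ as $p_1<_\theta\dots<_\theta p_n$. Put $f_0=\rho$ and
$$
f_j(z)=\min\big(f_{j-1}(z),\ |z-p_j|-a(p_j)\big),\qquad g_j=f_{j-1}-f_j.
$$
The functions $f_j$ are $1$-Lipschitz. They vanish outside $K$, since for
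$z\notin K$ we have $|z-p_j|\ge\rho(p_j)\ge a(p_j)$. The functions $g_j$ are
non-negative and $2$-Lipschitz. Admissibility gives $f_{j-1}(p_j)\ge b(p_j)$, and
clearly $f_j(p_j)\le-a(p_j)$. Hence $g_j(p_j)\ge r(p_j)$, and so
\begin{equation}\label{eq:tent}
g_j(z)\ge r(p_j)-2|z-p_j|\qquad\text{for all }z.
\end{equation}

Let $\chi:\R\to[0,1]$ be equal to $0$ on $(-\infty,-\varepsilon]$, equal to $1$ on
$[\varepsilon,\infty)$, and affine on $[-\varepsilon,\varepsilon]$. Put
$\chi_j(z)=\chi(\langle z-p_j,e_\theta\rangle)$ and
$$
\psi=f_0-\sum_{j=1}^n\chi_jg_j.
$$
On each component of the complement of the bands, $\psi$ coincides with one of the
functions $f_j$. There we put $v=\nabla f_j$ and $t=0$. On $S_\theta(p_j)$ we have
$\psi=(1-\chi_j)f_{j-1}+\chi_jf_j$, and there we put
$$
v=(1-\chi_j)\nabla f_{j-1}+\chi_j\nabla f_j,\qquad t=\frac{g_j}{2\varepsilon}.
$$
Claim (1) follows from the product rule, and claim (2) follows from
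\eqref{eq:tent}.
\end{proof}

Combining claim (1) with \eqref{eq:stokes} we get
\begin{equation}\label{eq:balance}
\int_Kt=\int_K\langle v,e_\theta\rangle.
\end{equation}

\begin{rem}\label{rem:few}
The right hand side of \eqref{eq:balance} is at most $\Area(K)$. By claim (2), the
left hand side is at least $\frac12\sum_Xr^2-o(1)$ as $\varepsilon\to0$. Hence
$\sum_Xr^2\le2\Area(K)$, and Lemma \ref{le:dual} with the Cauchy--Schwarz
inequality gives $L_\theta(X)\le\sqrt{2n\Area(K)}$. This is the constant of Few.
\end{rem}

\subsection{Pairs of directions}

For a measurable function $v:[0,\pi]\to\R^2$ with $|v|\le1$ we put
$$
I(v)=\frac1\pi\int_0^\pi\langle v(\theta),e_\theta\rangle\,d\theta,\qquad
B(v)=\frac2{\pi^2}\iint_{0<\varphi<\theta<\pi}
v(\varphi)\wedge v(\theta)\,d\varphi\,d\theta.
$$
The constant in Theorem A comes from the next lemma, which is proved in Appendix
\ref{app:fourier}. Equality holds in it for $v(\theta)=e_\theta$.

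\begin{lemma}\label{le:fourier}
If $|v|\le1$, then $2I(v)-B(v)\le2-\dfrac2\pi$.
\end{lemma}

\begin{prop}[Quadratic bound for the average weight]\label{prop:quadratic}
Let $N\ge2$. For $1\le k\le N$ choose a generic direction
$\theta_k\in\big((k-1)\pi/N,\,k\pi/N\big)$ and a $\theta_k$-admissible pair, and
denote its weight by $r_k$. Put $\bar r=\frac1N\sum_kr_k$. Then
$$
\sum_{p\in X}\bar r(p)^2\le\Big(2-\frac2\pi\Big)\Area(K)
+\frac{2\pi\Area(K)+4n(\diam K)^2}{N}.
$$
\end{prop}

\begin{proof}
Take a small $\varepsilon>0$, and let $\psi_k,v_k,t_k$ be given by Lemma
\ref{le:potential} for the direction $\theta_k$. We write $u_k=e_{\theta_k}$. For
$j<k$ we have $u_j\wedge u_k=\sin(\theta_k-\theta_j)>0$.

Fix $j<k$. Since $|v_j|,|v_k|\le1$ and $t_j,t_k\ge0$, almost everywhere
$$
\nabla\psi_j\wedge\nabla\psi_k=(v_j-t_ju_j)\wedge(v_k-t_ku_k)
\ge v_j\wedge v_k-t_j-t_k+t_jt_k\sin(\theta_k-\theta_j).
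$$
By \eqref{eq:stokes} the integral of the left hand side is zero. Therefore
\begin{equation}\label{eq:pair}
\sin(\theta_k-\theta_j)\int_Kt_jt_k\le\int_K\big(t_j+t_k-v_j\wedge v_k\big).
\end{equation}

We estimate the left hand side of \eqref{eq:pair} from below. For $p\in X$ the set
$S_{\theta_j}(p)\cap S_{\theta_k}(p)$ is a parallelogram centred at $p$. Its area
is $(2\varepsilon)^2/\sin(\theta_k-\theta_j)$, and its diameter tends to $0$ with
$\varepsilon$. These $n$ parallelograms are disjoint. By the second claim of Lemma
\ref{le:potential}, on the parallelogram of $p$ we have
$(2\varepsilon)^2t_jt_k\ge r_j(p)r_k(p)-o(1)$. Since $t_jt_k\ge0$ everywhere, the
left hand side of \eqref{eq:pair} is at least $\sum_Xr_jr_k-o(1)$ as
$\varepsilon\to0$.

Now sum \eqref{eq:pair} over all pairs $j<k$. Each $t_k\ge0$ occurs $N-1\le N$
times on the right. Using \eqref{eq:balance}, we obtain
\begin{equation}\label{eq:sum}
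\frac2{N^2}\sum_{j<k}\sum_Xr_jr_k-o(1)\le
\int_K\Big(\frac2N\sum_k\langle v_k,u_k\rangle
-\frac2{N^2}\sum_{j<k}v_j\wedge v_k\Big).
\end{equation}
Fix a point $z\in K$ at which all $|v_k(z)|\le1$. Let $V$ be the step function on
$[0,\pi]$ equal to $v_k(z)$ on the interval $[(k-1)\pi/N,k\pi/N)$. On this
interval $|e_\theta-u_k|\le\pi/N$, and hence
$$
I(V)\ge\frac1N\sum_k\langle v_k(z),u_k\rangle-\frac\pi N,\qquad
B(V)=\frac2{N^2}\sum_{j<k}v_j(z)\wedge v_k(z).
$$
By Lemma \ref{le:fourier}, the integrand in \eqref{eq:sum} is at most
$2-2/\pi+2\pi/N$ almost everywhere. It remains to let $\varepsilon\to0$ and to use
that on $X$
$$
\frac2{N^2}\sum_{j<k}r_jr_k=\bar r^2-\frac1{N^2}\sum_kr_k^2
\ge\bar r^2-\frac{4(\diam K)^2}N.\qedhere
$$
\end{proof}

\begin{thm}\label{thm:general}
Let $X$ be a set of $n$ points in a region $K$. Then
$$
\inf_\theta L_\theta(X)\le\sqrt{\Big(2-\frac2\pi\Big)\,n\Area(K)},
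$$
where the infimum is taken over generic directions. Consequently,
$$
\lo(X)\le\sqrt{\Big(2-\frac2\pi\Big)\,n\Area(K)}+\frac32\Per(K).
$$
\end{thm}

\begin{proof}
Apply Proposition \ref{prop:quadratic} to the pairs given by Lemma \ref{le:dual}.
We have $L_{\theta_k}(X)\le\sum_Xr_k$, and so
$$
\inf_\theta L_\theta(X)\le\frac1N\sum_kL_{\theta_k}(X)\le\sum_X\bar r
\le\Big(n\sum_X\bar r^2\Big)^{1/2}.
$$
Letting $N\to\infty$ we get the first claim. The second one follows from Lemma
\ref{le:tour}.
\end{proof}

\section{Nearly equilateral triangulations}\label{sec:regular}

In this section $K$ is a simple polygon, triangulated face to face, and $X$ is the
set of all vertices of the triangulation. We denote by $X^\circ$ the set of
vertices in the interior of $K$. An edge is \emph{inner} if it belongs to two
triangles. Each edge with an endpoint in $X^\circ$ is inner.

The inequality of Theorem B is invariant under scaling, so we assume that all edge
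lengths lie in $[1,h]$, where $h=7/6$. Since $h<\sqrt2$, all triangles are acute.
Moreover, each angle $\alpha$ of each triangle satisfies
$$
\cos\alpha\le\max_{x,y\in[1,h]}\frac{x^2+y^2-1}{2xy}=1-\frac1{2h^2}=\frac{31}{49},
$$
because the fraction increases in each variable on $[1,h]^2$. It follows that for
any two such angles $\alpha,\alpha'$
\begin{equation}\label{eq:angles}
\cos(\alpha+\alpha')\le2\Big(\frac{31}{49}\Big)^2-1=-\frac{479}{2401}<-\frac16.
\end{equation}

\subsection{A flow along the edges}

Fix a direction $\theta$, generic for $X$. We call the direction $ie_\theta$
\emph{up}, and we call $\eta(z)=\langle z,ie_\theta\rangle$ the \emph{height} of
$z$. The \emph{middle vertex} of a triangle is the second of its three vertices
with respect to $<_\theta$.

\begin{definition}
Let $c$ be the middle vertex of a triangle $\Delta$. The vertical line through $c$
meets $\Delta$ in a segment with endpoint $c$. We put $H(\Delta)=\eta(c)+h/2$ if
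this segment goes up from $c$, and $H(\Delta)=\eta(c)-h/2$ if it goes down. For an
inner edge $pq$ we put
$$
F_\theta(pq)=H(\Delta^+)-H(\Delta^-),
$$
where $\Delta^+$ and $\Delta^-$ are the triangles adjacent to $pq$ from above and
from below.
\end{definition}

The definition is modelled on the strip method of \cite{Few}, with strips of width
$h$. It does not depend on the choice of the origin. Replacing $\theta$ by
$\theta+\pi$ changes the sign of $H$ and exchanges $\Delta^+$ with $\Delta^-$, so
$F_{\theta+\pi}=F_\theta$.

We denote by $s^\pm$ the vertex of $\Delta^\pm$ opposite to $pq$. If $s^\pm$ is the
middle vertex of $\Delta^\pm$, then $H(\Delta^\pm)=\eta(s^\pm)\mp h/2$. Otherwise
the middle vertex $c$ is $p$ or $q$, and $H(\Delta^\pm)=\eta(c)\pm h/2$.

\begin{lemma}[Conservation and positivity]\label{le:flow}\leavevmode
\begin{enumerate}
\item For any $p\in X^\circ$, the sum of $F_\theta(pq)$ over the neighbours
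$q>_\theta p$ is equal to $h$. The same holds for the neighbours $q<_\theta p$.
\item For any inner edge $pq$ we have $F_\theta(pq)\ge0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The two vertical rays from $p$ enter two triangles with middle vertex $p$. The
values of $H$ on them are $\eta(p)+h/2$ and $\eta(p)-h/2$. Turning around $p$ from
the upward ray to the downward one, on either side, we cross each edge of the
corresponding sum once, from above to below. So both sums telescope to $h$.

(2) Let $p<_\theta q$. If neither $s^+$ nor $s^-$ is a middle vertex, then
$F_\theta(pq)\ge h-|p-q|\ge0$.

Suppose that $s^+$ is a middle vertex and $s^-$ is not. Then
$F_\theta(pq)=\eta(s^+)-\eta(c)$ for some $c\in\{p,q\}$. The downward ray from
$s^+$ lies inside the angle of $\Delta^+$ at $s^+$, and this angle is acute. Hence
both $p$ and $q$ are lower than $s^+$, and $F_\theta(pq)>0$. The case when only
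$s^-$ is a middle vertex is symmetric.

Finally, suppose that both are middle vertices. We have to show that
\begin{equation}\label{eq:apexes}
\langle s^+-s^-,ie\rangle\ge h
\end{equation}
for $e=e_\theta$. The vector $e_\theta$ lies in the cone of vectors having positive
inner product with the four vectors $s^\pm-p$ and $q-s^\pm$. The angle of this cone
is less than $\pi$, so $e_\theta$ is a combination of the unit vectors of its two
boundary rays, with non-negative coefficients of sum at least $1$. It is therefore
enough to check \eqref{eq:apexes} when $e$ is one of these two unit vectors.

Such $e$ is orthogonal to one of the four sides of the quadrilateral $ps^-qs^+$.
The four cases are symmetric, and we assume that $e\perp s^+-p$. Then
$\langle q-p,e\rangle>0$. As $s^+$ lies to the left of the oriented line $pq$, we
get $ie=(s^+-p)/|s^+-p|$. By \eqref{eq:angles},
$$
\langle s^+-s^-,ie\rangle=|s^+-p|-|s^--p|\cos\angle s^+ps^-\ge1+\frac16=h.\qedhere
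$$
\end{proof}

\begin{lemma}[The average flow]\label{le:average}
Let $\alpha^+$ and $\alpha^-$ be the two angles opposite to an inner edge $pq$.
Then
$$
\int_0^\pi F_\theta(pq)\,d\theta=h\,(\pi-\alpha^+-\alpha^-).
$$
\end{lemma}

The numbers $\pi-\alpha^+-\alpha^-$ are known in another role: they are the
exterior dihedral angles of the ideal hyperbolic polyhedron associated to a
Delaunay triangulation, see Rivin \cite{Ri}.

\begin{proof}
Place $p<q$ on the real axis. By periodicity we can integrate over
$|\theta|<\pi/2$, and for all these directions $\Delta^+$ is the triangle in the
upper half-plane. Let $c(\theta)$ be its middle vertex. The function
$\theta\mapsto\langle c(\theta),e_\theta\rangle$ is the median of the projections
of the three vertices. It is continuous and piecewise smooth, and its derivative
is the height of $c(\theta)$. It vanishes at $\theta=\pm\pi/2$, where $p$ and $q$
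both project to $0$. Hence the integral of the height of $c(\theta)$ is zero.

We have $c(\theta)=s^+$ exactly when the vertical line through $s^+$ enters
$\Delta^+$, and the set of such $\theta$ has measure $\alpha^+$. Therefore
$$
\int_{-\pi/2}^{\pi/2}H(\Delta^+)\,d\theta
=\frac h2(\pi-\alpha^+)-\frac h2\alpha^+=h\Big(\frac\pi2-\alpha^+\Big).
$$
In the same way, the integral of $H(\Delta^-)$ is $-h(\pi/2-\alpha^-)$.
\end{proof}

\subsection{The sharp bound}

\begin{lemma}\label{le:triangle}
Let an acute triangle of area $S$ have sides $l_1,l_2,l_3$ and opposite angles
$\alpha_1,\alpha_2,\alpha_3$. Then
$$
\frac1\pi\sum_jl_j\Big(\frac\pi2-\alpha_j\Big)\le3^{-1/4}\sqrt S.
$$
\end{lemma}

\begin{proof}
Put $\beta_j=\pi/2-\alpha_j$. These numbers are positive and their sum is $\pi/2$.
Cutting the triangle at its circumcentre, we get $\sum l_j^2\tan\beta_j=4S$. The
function $\beta^2\cot\beta$ is concave on $(0,\pi)$, since in its Taylor series
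$\beta-\beta^3/3-\dots$ all the terms after the first one are negative. Hence
$\sum\beta_j^2\cot\beta_j\le3(\pi/6)^2\sqrt3$. By the Cauchy--Schwarz inequality,
$$
\Big(\sum_jl_j\beta_j\Big)^2\le4S\cdot\frac{\pi^2\sqrt3}{12}
=\frac{\pi^2S}{\sqrt3}.\qedhere
$$
\end{proof}

\begin{thm}\label{thm:regular}
Let $X$ be the vertex set of a triangulation of a simple polygon $K$ whose longest
edge is at most $7/6$ times as long as its shortest edge, and let $n=\#X$. Then
$$
\lo(X)\le\Big(\frac43\Big)^{1/4}\sqrt{n\Area(K)}+\frac32\Per(K).
$$
\end{thm}

\begin{proof}
Let $\theta$ be generic for $X$, and let $(a,b)$ be the pair given by Lemma
\ref{le:dual} for $X^\circ$. Extend $a$ and $b$ by zero to $X\cap\partial K$. The
inequality $a(p)+b(q)\le|p-q|$ for $p<_\theta q$ then holds on all of $X$, because
$a,b\le\rho$. By the two claims of Lemma \ref{le:flow},
$$
h\,L_\theta(X^\circ)=\sum F_\theta(pq)\big(a(p)+b(q)\big)\le\sum F_\theta(pq)\,|p-q|,
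$$
where the sums are over the inner edges $pq$, written with $p<_\theta q$.

Average this inequality over $\theta$ using Lemma \ref{le:average}. Split
$\pi-\alpha^+-\alpha^-$ into two terms $\pi/2-\alpha^\pm$, one for each triangle,
and add the corresponding positive terms for the boundary edges. By Lemma
\ref{le:triangle} we obtain
$$
\inf_\theta L_\theta(X^\circ)\le3^{-1/4}\sum_\Delta\sqrt{\Area(\Delta)}
\le3^{-1/4}\sqrt{2n\Area(K)}.
$$
Here we used the Cauchy--Schwarz inequality and the fact that, by Euler's formula,
there are at most $2n$ triangles. Finally, the curve given by Lemma \ref{le:tour}
for $X^\circ$ contains $\partial K$, and hence it contains all of $X$.
\end{proof}

\subsection{Limits of the method}

The constant $2-2/\pi=1.363\ldots$ in Proposition \ref{prop:quadratic} cannot be
replaced by a number smaller than $4/\pi=1.273\ldots$. Indeed, take finitely many
disjoint discs in $K$ which cover almost all of its area. Let $X$ be the set of
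their centres, and let $a(p)=b(p)$ be the radius of the disc centred at $p$. This
pair is admissible for every generic direction, and $\sum_Xr^2$ is $4/\pi$ times
the covered area.

Thus a bound of this form cannot give a constant below $2/\sqrt\pi=1.128\ldots$. A
proof of the conjecture along these lines would have to use that the weights of a
nearly extremal set are nearly equal. Theorem \ref{thm:regular} suggests that
directional orders themselves may be sufficient.

\begin{question*}
Is it true that $\inf_\theta L_\theta(X)\le\big((4/3)^{1/4}+o(1)\big)\sqrt n$ for
all $n$-point subsets $X$ of the unit square?
\end{question*}

\appendix

\section{Proof of Lemma \ref{le:fourier}}\label{app:fourier}

We write $\av$ for the average over $[0,\pi]$. Extend
$w(\theta)=v(\theta)e^{-i\theta}$ to a $\pi$-periodic function, and let
$w_j=\av(we^{-2ij\theta})$ be its Fourier coefficients. Then $|w|\le1$ and
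$I(v)=\operatorname{Re}w_0$.

We first compute $B(v)$, as in Hurwitz's proof of the isoperimetric inequality.
Put $Tv(\theta)=\int_0^\theta v-\int_\theta^\pi v$, so that
$B(v)=\pi^{-2}\int_0^\pi Tv\wedge v$. The operator $T$ is bounded on $L^2(0,\pi)$,
and for odd $k$ it maps $e^{ik\theta}$ to $2e^{ik\theta}/(ik)$. Since
$v=\sum_jw_je^{i(2j+1)\theta}$, Parseval's formula gives
$$
B(v)=\frac2\pi\,\Sigma,\qquad\text{where}\quad
\Sigma=\sum_{j\in\mathbb Z}\frac{|w_j|^2}{2j+1}.
$$
Put $\mu=1-|w_0|\in[0,1]$. It is enough to prove that
\begin{equation}\label{eq:goal}
\Sigma\ge1-\pi\mu.
\end{equation}

If $\mu=0$, then $w$ is a constant of modulus $1$ and $\Sigma=1$. So we assume that
$\mu>0$. Multiplying $w$ by a constant of modulus $1$ and translating its argument
do not change the numbers $|w_j|$. Hence we can also assume that $w_0$ and $w_{-1}$
are real and non-negative.

We have $\sum|w_j|^2\le1$, and $1/(2j+1)\ge-1/3$ for $j\ne-1$. Therefore
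\begin{align}
\Sigma&\ge w_0^2-w_{-1}^2+\tfrac13|w_1|^2
-\tfrac13\big(1-w_0^2-w_{-1}^2-|w_1|^2\big)\notag\\
&=1-\tfrac43(2\mu-\mu^2)-\tfrac23\big(w_{-1}^2-|w_1|^2\big).\label{eq:sigma}
\end{align}

To estimate the last term, write $w=1-m+iy$ with real functions $m$ and $y$. From
$|w|\le1$ we get $m\ge0$ and $y^2\le2m$. We also have $\av m=\mu$. Put
$$
P=-\av(m\cos2\theta),\qquad Q=-\av(y\sin2\theta).
$$
Then $w_{-1}=P+Q$ and $\operatorname{Re}w_1=P-Q$, so that
$w_{-1}^2-|w_1|^2\le4PQ$.

Let $x=P/\mu$. Since $|\cos2\theta|<1$ almost everywhere, $|x|<1$. Consider the
positive function $g=1+x^2+2x\cos2\theta$. By the definition of $x$,
$$
\av(mg)=\mu(1+x^2)-2xP=\mu(1-x^2).
$$
The expansion of the Poisson kernel,
$(1-x^2)/g=1+2\sum_{k\ge1}(-x)^k\cos2k\theta$, shows that
$\av(g^{-1}\sin^22\theta)=1/2$. By the Cauchy--Schwarz inequality,
$$
Q^2\le\av(y^2g)\cdot\av(g^{-1}\sin^22\theta)\le\av(mg)=\mu(1-x^2).
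$$
It follows that $4PQ\le4\mu^{3/2}|x|\sqrt{1-x^2}\le2\mu^{3/2}$.

We substitute this in \eqref{eq:sigma} and use that $\sqrt\mu-\mu\le1/4$:
$$
\Sigma\ge1-\mu\Big(\frac83+\frac43\big(\sqrt\mu-\mu\big)\Big)\ge1-3\mu.
$$
As $3<\pi$, this proves \eqref{eq:goal} and the lemma.\qed

\end{document}
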